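\documentclass[final]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\bu{$\bullet$\quad}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\CO{\mathcal O}
\def\WF{\operatorname{WF}_A}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\eps{\varepsilon}
\def\halfskip{\vskip 6pt plus 1pt minus 1pt}

\begin{document}
\title{A boundary Hartogs theorem for finitely many pencils of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{32D15, 32V25}
\keywords{separately holomorphic function, cross theorem, one-dimensional extension property}

\begin{abstract}
In a bounded convex domain in $\CC^n$ with real-analytic boundary, almost every choice of $n+1$ points has the following property: a bounded function on the boundary which extends holomorphically along the complex lines through these points extends holomorphically to the domain. In a generic smooth strongly convex domain, every choice of $n+1$ affinely independent points has this property. These are generic forms of a conjecture of Agranovsky.
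\end{abstract}

\maketitle

\section{Introduction. Main results}
Let $n\geq2$ and let $\Omega\subset\CC^n$ be a bounded convex domain whose boundary $M$ is of class $\mathcal C^2$ at least. We write $z=(z_1,z')\in\CC\times\CC^{n-1}$. Lines, hyperplanes and affine independence are always understood over $\CC$.

For $p\in\Omega$ let $\CO_p(M)$ be the space of all $f\in L^\infty(M)$ such that, for almost every line $\ell$ through $p$, the function $f|_{\ell\cap M}$ is the nontangential boundary value of a bounded holomorphic function on $\ell\cap\Omega$. These extensions make up a function $f_p\in L^\infty(\Omega)$. For a finite set $V\subset\Omega$, the elements of
$$
\CO_s(V):=\bigcap_{p\in V}\CO_p(M)
$$
are called \textit{separately holomorphic with respect to $V$}. We say that:

\bu $f$ \textit{extends to $\Omega$} if it is the boundary value of a bounded holomorphic function on $\Omega$ (for continuous $f$ this function is continuous on $\overline\Omega$, being a Poisson integral);

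\bu $V$ is a \textit{testing set} if every $f\in\CO_s(V)$ extends to $\Omega$.

\halfskip

In the theorem of Hartogs and in the cross theorems, including the theorem of Jarnicki and Pflug on $(N,k)$--crosses \cite{JarPfl}, a function is given on a union of slices and is holomorphic on each of them. In the present problem the function is given only on the boundaries of the slices, and one has to prove that the extensions agree where two slices cross. The difficulty is confined to slices of dimension one. Indeed, if a continuous $f$ extends along all $k$--planes through one point $p$, where $k\geq2$, then $f_p$ is holomorphic on every line and the theorem of Hartogs applies.

For the unit ball the following is known.

\begin{Theorem}[\cite{Bar2013}, \cite{Glo2012b}]
Any three affinely independent points of the unit ball of $\CC^2$ form a testing set for continuous functions.
\end{Theorem}

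Two points of the ball suffice for real-analytic functions \cite{Agr}, and even for smooth ones \cite{Glo2012a}. For continuous functions on the sphere in $\CC^n$, $n$ points never suffice: $z_n^2/\bar z_n$ extends along all lines that meet the hyperplane $\{z_n=0\}$ inside the ball (cf.~\cite{Glo2012a}).

Agranovsky conjectured that in any domain with smooth boundary, $n+1$ affinely independent points form a testing set for continuous functions (\cite{Agr}, Conjecture 8). The classical results for general domains use much larger families: all lines \cite{Sto}, or all lines meeting an open set \cite{AgrSem}. Finitely many families of slices have been treated for certain $n$--circular domains \cite{KytMys}, for horizontal and vertical slices of certain domains in $\CC^2$ \cite{Law}, and for real-analytic functions with extremal discs in place of lines \cite{Bar2009}. To our knowledge, it was not known whether a general convex domain with real-analytic boundary has any finite testing set.

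We prove the conjecture for almost all points in every real-analytic convex domain, and for all points in a generic smooth one.

\begin{Theorem}\label{ThmA}
Assume that $M$ is real-analytic. Then there is a set $\Sigma$, which is a countable union of proper real-analytic subsets of $\{(p_0,p_1)\in\Omega^2:p_0\neq p_1\}$, such that for every pair of distinct points $(p_0,p_1)\notin\Sigma$:
\begin{enumerate}[\rm(i)]
\item every affinely independent set $\{p_0,p_1,\dots,p_n\}\subset\Omega$ is a testing set;
\item every real-analytic $f\in\CO_s(\{p_0,p_1\})$ extends to $\Omega$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{ThmB}
Let $r\in\{2,3,\dots,\infty\}$. In the Baire space of all bounded strongly convex domains in $\CC^n$ with $\mathcal C^r$ boundary, those in which every set of $n+1$ affinely independent points is a testing set form a dense $G_\delta$.
\end{Theorem}

Both theorems come from an explicit criterion. Given distinct $p_0,p_1\in\Omega$, put
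$$
\omega:=\{\zeta\in\CC:p_0+\zeta(p_1-p_0)\in\Omega\}.
$$
We call the pair $(p_0,p_1)$ \textit{resonant} if, for some integer $t\geq1$, the function $(\bar\zeta/(\bar\zeta-1))^t$ extends meromorphically from $\partial\omega$ to a neighborhood of $\overline\omega$.

\begin{Theorem}\label{ThmC}
Assume that $M$ is real-analytic and let $p_0,p_1\in\Omega$ be distinct. Then {\rm(i)} and {\rm(ii)} hold in each of the following cases:
\begin{enumerate}[\rm(a)]
\item the pair $(p_0,p_1)$ is not resonant;
\item there is a polynomial $P$ on $\CC^n\times\CC^n$ such that $P(z,\bar z)=0$ for $z\in M$ and $P(p_0,\bar p_0)P(p_0,\bar p_1)\neq0$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{Cor}
Let $\Omega$ be a real ellipsoid, or a bounded convex domain with real-analytic boundary of the form $\{|h_1|^2+\dots+|h_s|^2<1\}$, where $h_1,\dots,h_s$ are holomorphic polynomials. Then every set of $n+1$ affinely independent points of $\Omega$ is a testing set.
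\end{Corollary}

Theorem \ref{ThmC} rests on two lemmas, in which $M$ is assumed to be real-analytic. Call $f\in\CO_p(M)$ \textit{regular at $p$} if $f_p$, after a change on a null set, lifts to a real-analytic function on the blow-up of $\Omega$ at $p$.

\begin{Lemma}\label{LemReg}
If a finite set $V\subset\Omega$ lies in no hyperplane, then every $f\in\CO_s(V)$ is regular at each point of $V$.
\end{Lemma}

For the second lemma choose affine coordinates with $p_0=(0,0)$, $p_1=(1,0)$, and let $f$ be regular at both points. For $j=0,1$ there is a function $F_j$, holomorphic near $\omega\times\{0\}\times\{0\}\subset\CC\times\CC^{n-1}\times\CC^{n-1}$, such that $f_{p_j}(\zeta,(\zeta-j)a)=F_j(\zeta,a,\bar a)$. Put
$$
G_j(z,\alpha):=F_j\Big(z_1,\frac{z'}{z_1-j},\alpha\Big).
$$
Let $\rho(z,\bar z)$ be a real-analytic defining function of $M$. The $z_1$--axis is transversal to $M$. Hence, near $\partial\omega\times\{0\}\times\{0\}$, the equation $\rho(z,(w_1,w_1\alpha))=0$ has a unique holomorphic solution $w_1(z,\alpha)$ with $w_1(\zeta,0,0)=\bar\zeta$ for $\zeta\in\partial\omega$. Put $W:=w_1/(w_1-1)$.

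\begin{Lemma}\label{LemEq}
For every $\zeta\in\omega$ sufficiently close to $\partial\omega$ we have
$$
G_0(z,\alpha)=G_1\big(z,W(z,\alpha)\alpha\big)\quad\text{near }(\zeta,0,0).
$$
\end{Lemma}

The proof of Lemma \ref{LemReg} adapts the method of Hanges and Treves for propagating analyticity along complex curves \cite{HanTre}. Lemma \ref{LemEq} is an application of the classical cross theorem. Lifting the discs to a larger complex manifold is an idea used in \cite{Tum} and \cite{BTZ}, and the comparison of two pencils along their common disc appears in \cite{Bar2009} and \cite{Bar2013}. Dinh \cite{Din} and Lawrence \cite{Law} observed, for other families of lines, that a non-extendible function forces the slices to be special. Step 3 in \S\;\ref{SecC} is a variant of an argument of Forelli \cite{For}.

The full conjecture is not proved here. We do not decide whether the exceptional pairs in Theorem \ref{ThmA} or the exceptional domains in Theorem \ref{ThmB} really occur, and we do not consider non-convex domains or points on the boundary.

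\section{Basic properties of pencils}
Fix $p\in\Omega$ and a line $\ell\ni p$. Choose affine coordinates with $p=0$ and $\ell=\{z'=0\}$, and put $\Omega_a:=\{\zeta:(\zeta,\zeta a)\in\Omega\}$, $a\in\CC^{n-1}$. Let $x=(x',x'')\in\RR^{2n-2}$ be the real coordinates of $a=x'+ix''$.

\begin{Remark}\label{Rem}
\begin{enumerate}[(a)]
\item\label{RemMom} A function $f\in L^\infty(M)$ belongs to $\CO_p(M)$ if and only if
$$
\int_{\CC^{n-1}}\chi(a)\int_{\partial\Omega_a}f(\zeta,\zeta a)\zeta^j\,d\zeta\,dx=0,\quad j\geq0,\ \chi\in\mathcal C_c(\CC^{n-1}).
$$
In this case $f_p$ is given on almost every slice by the Cauchy integral, and $\|f_p\|_\infty\leq\|f\|_\infty$.

\item\label{RemExt} A function $f\in\CO_p(M)$ extends to $\Omega$ if and only if $\bar\partial f_p=0$ in $\Omega$. If $f$ is regular at $p$, it is enough that $f_p$ be holomorphic on some non-empty open set.

\item\label{RemChart} Let $M$ be real-analytic. The curve $\partial\Omega_a$ has a polar parametrization $\kappa(\theta,x)=r(\theta,x)e^{i\theta}$, $\theta\in\RR/2\pi\ZZ$, where $r>0$ is real-analytic. Thus $(\theta,x)$ are real-analytic coordinates on $M$ near $\ell\cap M$. There are $\delta>0$ and a ball $U\subset\RR^{2n-2}$ around $0$ such that for $x\in U$ the map $\kappa(\cdot,x)$ extends univalently to $\{|\im\theta|<3\delta\}/2\pi\ZZ$ and sends the annulus
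$$
S:=\{0<\im\theta<3\delta\}/2\pi\ZZ
$$
into $\Omega_a$. For $f\in\CO_p(M)$ put $\Phi(\theta,x):=f_p(\kappa(\theta,x),\kappa(\theta,x)a)$. The function $\Phi$ is bounded on $S\times U$. For almost every $x$ it is holomorphic in $\theta$, with boundary values $f(\theta,x)$ on the real axis.

\item\label{RemTau} The vector field $\tau_p:=\partial/\partial\theta$ on $M$ has the form
$$
\tau_p(z)=\mu_p(z)(z-p),\quad \mu_p=\frac1r\frac{\partial r}{\partial\theta}+i.
$$
It is the only tangent field of this form with $\im\mu_p=1$, so it is defined and continuous on all of $M$.

\item\label{RemAn} If $M$ and $f\in\CO_p(M)$ are real-analytic, then $f$ is regular at $p$. To see this, write the Cauchy integral in the parametrization $\kappa$.
\end{enumerate}
\end{Remark}

We shall use three known results. In the first one $h^\ast_{A,D}$ is the regularized relative extremal function.

\begin{Theorem}[Cross theorem; \cite{JarPfl}, Theorem 1.1]\label{ThmCross}
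Let $D_j\subset\CC^{n_j}$ be a domain and let $\varnothing\neq A_j\subset D_j$ be locally pluriregular, $j=1,2$. Every separately holomorphic function on $(D_1\times A_2)\cup(A_1\times D_2)$ extends holomorphically, with the same supremum of the modulus, to $\{h^\ast_{A_1,D_1}+h^\ast_{A_2,D_2}<1\}$.
\end{Theorem}

\begin{Theorem}[\cite{Hor}, \S\S\;8.4--8.6 and 9.6]\label{ThmWF}
The analytic wave front set $\WF(u)$ is local and invariant under real-analytic changes of coordinates. It is empty over an open set if and only if $u$ is real-analytic there. If $u$ is annihilated by a differential operator with real-analytic coefficients, then $\WF(u)$ lies in the characteristic set of this operator. For $u\in L^\infty(\RR^d)$ with compact support and $\xi_0\neq0$, we have $(y_0,\xi_0)\notin\WF(u)$ if and only if
$$
\int u(x)e^{-i\lambda x\cdot\xi-\lambda|x-y|^2/2}\,dx=O(e^{-c\lambda}),\quad\lambda\to+\infty,
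$$
for some $c>0$, uniformly for $(y,\xi)$ near $(y_0,\xi_0)$.
\end{Theorem}

\begin{Theorem}[\cite{BocMar}, Chapter IX]\label{ThmAlg}
A holomorphic function on a polydisc which is algebraic in each variable separately is algebraic.
\end{Theorem}

\section{Proof of Lemma \ref{LemReg}}
For $s>0$ let $\Gamma_s$ be the polygonal path from $-1$ to $1$ through $-1+is$ and $1+is$.

\halfskip

Step 1. If $q\in V$ and $\xi(\tau_q(z))<0$, then $(z,\xi)\notin\WF(f)$.

Use the coordinates of Remark \ref{Rem}(\ref{RemChart}) for the point $q$, with $z$ corresponding to $(\theta,x)=(0,0)$. Then $\xi=(\sigma_0,\eta_0)$ with $\sigma_0<0$. Cut $f$ off to $[-1,1]\times U$ and fix $0<s<\min\{\delta,1/2,|\sigma_0|\}$. In the integral from Theorem \ref{ThmWF} we may move the integration in $\theta$ from $[-1,1]$ to $\Gamma_s$. On $\Gamma_s$ we have
$$
\re(-i\sigma_0\theta-\theta^2/2)=\sigma_0\im\theta+\tfrac12(\im\theta)^2-\tfrac12(\re\theta)^2<0.
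$$
This inequality survives small changes of $\sigma_0$ and of the center of the Gaussian, which gives the required decay.

\halfskip

Now fix $p\in V$ and a line $\ell\ni p$, and use the coordinates attached to $p$ and $\ell$. Fix also $\eta_0\in\RR^{2n-2}\setminus\{0\}$.

\halfskip

Step 2. There is a real $\theta_0$ such that $(\theta_0,0;0,\eta_0)\notin\WF(f)$.

Write $\xi:=\eta_0\cdot dx=\re\Lambda(da)$, where $\Lambda\neq0$ is a complex linear form on $\CC^{n-1}$. Since $V$ does not lie in the hyperplane $\{\Lambda(z')=0\}$, there is a $q=(q_1,q')\in V$ with $\Lambda(q')\neq0$. Recall that $a=z'/z_1$. By Remark \ref{Rem}(\ref{RemTau}), at a point $z=(\zeta,0)\in M$ we get
$$
\xi(\tau_q(z))=-\re\Big(\Lambda(q')\frac{\mu_q(z)}{\zeta}\Big).
$$
Since $\im\mu_q=1$, the loop $\partial\Omega_0\ni\zeta\mapsto\mu_q(\zeta,0)/\zeta$ has winding number $-1$ around the origin. So it meets every ray from the origin, and $\xi(\tau_q)<0$ at some point of $\ell\cap M$. Step 1 applies at this point.

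After a translation in $\theta$ we assume that $\theta_0=0$.

\halfskip

Step 3. Decay on a small disc.

For $\lambda\geq1$ and $(y,\eta)$ near $(0,\eta_0)$ put
$$
v(\theta):=\int_U\Phi(\theta,x)e^{-i\lambda x\cdot\eta-\lambda|x-y|^2/2}\,dx,\qquad g(\theta):=v(\theta)e^{-\lambda\theta^2/2}.
$$
The function $v$ is holomorphic on $S$ and bounded independently of the parameters. Its boundary values are given by the same integral with $f$ in place of $\Phi$. All estimates below are uniform in $(y,\eta)$. By Step 2 there are $0<s<\min\{\delta,1/2\}$ and $0<c<s^2/2$ such that
\begin{equation}\label{EqFBI}
\int_{-1}^1g(\theta)e^{-i\lambda\sigma\theta}\,d\theta=O(e^{-c\lambda}),\quad-s\leq\sigma\leq s.
\end{equation}
Let $0<\eps<s/6$ and $|t-2i\eps|\leq\eps$. Multiply the identity
$$
\frac{e^{i\lambda s(\theta-t)}}{\theta-t}=\frac{e^{-i\lambda s(\theta-t)}}{\theta-t}+i\lambda\int_{-s}^se^{-i\lambda\sigma(\theta-t)}\,d\sigma
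$$
by $g(\theta)$ and integrate over $[-1,1]$. Then:

\bu the left-hand side gives $2\pi ig(t)+O(e^{-\lambda(c-3s\eps)})$, by the residue theorem and the inequality $\re(is\theta-\theta^2/2)\leq-s^2/2$ on $\Gamma_s$;

\bu the first term on the right gives $O(e^{-\lambda s\eps})$, because $\im t\geq\eps$;

\bu the second term on the right gives $O(\lambda e^{-\lambda(c-3s\eps)})$, by \eqref{EqFBI}.

Fix $\eps$ so small that $4s\eps<c$. Then $g(t)=O(e^{-\lambda s\eps})$, and so
$$
v(t)=O\big(e^{-\lambda(s\eps-9\eps^2/2)}\big),\quad|t-2i\eps|\leq\eps.
$$
Here $s\eps-9\eps^2/2>0$.

\halfskip

Step 4. Propagation.

Since $v$ is uniformly bounded on $S$, Step 3 and the two-constants theorem show that $v$ decays exponentially in $\lambda$ on every compact subset of $S$. Consider $\Phi$ as a function of $2n$ real variables. Integrating the estimate for $v$ over a small disc in $S$, we conclude from Theorem \ref{ThmWF} that
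$$
(\theta,0;\sigma,\eta_0)\notin\WF(\Phi),\quad\theta\in S,\ \sigma\in\RR^2.
$$
This holds for every $\eta_0\neq0$. The remaining covectors $(\sigma,0)$, $\sigma\neq0$, are not characteristic for the equation $\partial\Phi/\partial\bar\theta=0$. Hence $\Phi$ is real-analytic near $S\times\{0\}$.

Equivalently, $(\zeta,a)\mapsto f_p(\zeta,\zeta a)$ is real-analytic near $\kappa(S,0)\times\{0\}$. The Cauchy formula on the curves $\kappa(\RR+i\eps,0)$, $0<\eps<\delta$, now shows that this function is real-analytic near $\Omega_0\times\{0\}$. As $\ell$ was arbitrary, $f$ is regular at $p$. \qed

\section{Proof of Lemma \ref{LemEq}}
Identify $M$ with $\{(z,\bar z):z\in M\}$ and let $X:=\{(z,w):\rho(z,w)=0\}$ be its complexification, taken in a small neighborhood of $M$. Let $L$ be the $z_1$--axis.

\halfskip

Step 1. Extension to a wedge.

Take the coordinates $(\theta,x)$ attached to $p_0$ and $L$, with $\delta$ small. They extend to holomorphic coordinates on $X$ near $L\cap M$, in which
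$$
z_1=\kappa(\theta,x),\quad z'/z_1=x'+ix'',\quad w'/w_1=x'-ix''.
$$
Since $f$ is regular at $p_0$, the function $\Phi$ is real-analytic on $S\times U$ and holomorphic in $\theta$ for every $x\in U$. Near $S\times\{0\}$ it is the restriction to real $x$ of the holomorphic function $G_0(z,w'/w_1)$. Put
$$
D_1:=\{0<\im\theta<2\delta\}/2\pi\ZZ,\quad A_1:=\{\delta<\im\theta<2\delta\}/2\pi\ZZ.
$$
Let $D_2\subset\CC^{2n-2}$ be a polydisc around $0$, so small that $\Phi$ extends to a bounded holomorphic function on $A_1\times D_2$. Put $A_2:=D_2\cap\RR^{2n-2}$. We have
$$
h^\ast_{A_1,D_1}(\theta)=\max\{0,1-\im\theta/\delta\},\qquad h^\ast_{A_2,D_2}(x)=O(|\im x|)\ \text{ near }0.
$$
By Theorem \ref{ThmCross}, for some $c>0$ the function $\Phi$ extends to a bounded holomorphic function $H_0$ on the wedge
$$
\{(\theta,x):|x|<c,\ 0<\im\theta<\delta,\ |\im x|<c\im\theta\}.
$$
Near the points of this wedge with $x=0$ we have $H_0=G_0(z,w'/w_1)$.

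The same argument for $p_1$ gives a wedge in the coordinates attached to $p_1$ and $L$, and a bounded holomorphic function $H_1$ on it. Near the points with $z'=w'=0$ we have $H_1=G_1(z,w'/(w_1-1))$.

\halfskip

Step 2. The two extensions agree.

Fix $e\in L\cap M$. Both $\tau_{p_0}(e)$ and $\tau_{p_1}(e)$ are positively oriented tangent vectors of the curve $L\cap M$. The transition map between the two coordinate systems is real on real points. Therefore both wedges contain a narrower convex wedge $\mathcal W$ around the direction of $\im\theta$, in the coordinates attached to $p_0$, whose edge is a neighborhood of $e$ in $M$.

For $j=0,1$ let $M_{j,\eps}$ be the manifold $\{\im\theta=\eps,\ \im x=0\}$ in the coordinates attached to $p_j$. Near $e$ both manifolds lie in $\mathcal W$ and are graphs over $M$ of $\mathcal C^1$--size $O(\eps)$. Let $\chi$ be a test function on $M$ supported near $e$, and consider the form
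$$
H_1(\theta,x)\,\chi(\re\theta,\re x)\,d\theta\wedge dx_1\wedge\dots\wedge dx_{2n-2}.
$$
Its differential is bounded on $\mathcal W$, because $H_1$ is bounded and holomorphic. By the Stokes theorem, its integrals over $M_{0,\eps}$ and $M_{1,\eps}$ differ by $O(\eps)$. The second integral tends to $\int f\chi\,d\theta\,dx$ as $\eps\searrow0$, hence so does the first.

Thus $(H_0-H_1)(\theta+i\eps,x)\to0$ weakly for real $(\theta,x)$ near $e$. By the boundary uniqueness theorem in the variable $\theta$, we get $H_0=H_1$ for real $x$ near $0$, and consequently on all of $\mathcal W$.

The wedge $\mathcal W$ contains points with $z'=w'=0$ and with $z_1\in\omega$ close to $\partial\omega$. Near such a point, $z$ and $\alpha:=w'/w_1$ are coordinates on $X$, and $w'/(w_1-1)=W\alpha$. So the equality $H_0=H_1$ is the required identity there. It continues analytically along a thin inner collar of $\partial\omega$. \qed

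\section{Proof of Theorem \ref{ThmC} and Corollary \ref{Cor}}\label{SecC}
Let $f$ be a separately holomorphic function as in (i) or (ii). By Lemma \ref{LemReg} or Remark \ref{Rem}(\ref{RemAn}), it is regular at $p_0$ and $p_1$. We use the notation of Lemma \ref{LemEq}. Suppose that $f$ does not extend to $\Omega$. Then, by Remark \ref{Rem}(\ref{RemExt}),
\begin{equation}\label{EqNon}
G_1(z,\beta)\not\equiv G_1(z,0).
\end{equation}
We show that (a) and (b) both fail.

\halfskip

Step 1. The pair $(p_0,p_1)$ is resonant.

The Taylor coefficients of $G_j(\zeta,z',\alpha)$ with respect to $(z',\alpha)$ are meromorphic functions of $\zeta\in\omega$, with a pole at most at $\zeta=j$. Among the monomials $(z')^\mu\beta^\nu$ with $\nu\neq0$ that occur in $G_1(\zeta,z',\beta)$, choose one of least total degree. Let $b\not\equiv0$ be its coefficient and let $t:=|\nu|$. By minimality, the coefficient of $(z')^\mu\alpha^\nu$ in $G_1(z,W\alpha)$ equals $b(\zeta)W(\zeta,0,0)^t$. By Lemma \ref{LemEq} it is also a Taylor coefficient of $G_0$. Hence $W(\zeta,0,0)^t$ extends meromorphically to $\omega$. This function is holomorphic near $\partial\omega$ and equals $(\bar\zeta/(\bar\zeta-1))^t$ on $\partial\omega$. So (a) fails.

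\halfskip

In Steps 2--4 we assume (b) and reach a contradiction.

\halfskip

Step 2. Continuation of the identity to $p_0$.

Let $d\geq1$ be the degree of $P(z,w)$ in $w$, and put
$$
Q(z,\alpha,T):=(T-1)^dP\Big(z,\frac{T}{T-1}(1,\alpha)\Big).
$$
This is a polynomial of degree at most $d$ in $T$. The coefficient of $T^d$ is $P(z,(1,\alpha))$ and the constant term is $(-1)^dP(z,0)$. By (b), neither vanishes at $(z,\alpha)=(0,0)$. So near this point the roots $T_1(z,\alpha),\dots,T_d(z,\alpha)$ are bounded and bounded away from $0$. Since $P=0$ on $X$, we have $Q(z,\alpha,W(z,\alpha))=0$.

The set $Z:=\{1\}\cup\{\zeta:P((\zeta,0),(1,0))=0\}$ is finite and $0\notin Z$. The product
$$
\Pi(\zeta,a,\alpha):=\prod_{j=1}^d\Big(F_0(\zeta,a,\alpha)-G_1\big(z,T_j(z,\alpha)\alpha\big)\Big),\quad z=(\zeta,\zeta a),
$$
is symmetric in the roots, so it is holomorphic near the connected set $(\omega\setminus Z)\times\{0\}\times\{0\}$. By Lemma \ref{LemEq} it vanishes near some point of this set. Therefore $\Pi\equiv0$ near $(0,0,0)$.

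The function $G_1$ is holomorphic in a full neighborhood of $(z,\beta)=(0,0)$. Write $G_1=\sum_{j\geq0}B_j(z,\beta)$, where $B_j$ is a homogeneous polynomial of degree $j$ in $z$. By \eqref{EqNon} there is a least $k\geq0$ such that $B_k$ depends on $\beta$. Subtracting a holomorphic polynomial from $f$, we may assume that $B_j=0$ for $j<k$. Since $\Pi\equiv0$, we get $F_0=O(|\zeta|^k)$, that is,
$$
F_0(\zeta,a,\alpha)=\zeta^kc(a,\alpha)+O(|\zeta|^{k+1})
$$
with $c$ holomorphic. Dividing $\Pi$ by $\zeta^{kd}$ and letting $\zeta\to0$, we obtain
$$
\prod_{j=1}^d\Big(c(a,\alpha)-B_k\big((1,a),T_j(0,\alpha)\alpha\big)\Big)=0.
$$
For a fixed $\alpha$ each factor is holomorphic in $a$. So for every small $\alpha$ there is a root $T(\alpha)$ of $Q(0,\alpha,\cdot)$ such that
\begin{equation}\label{EqLead}
c(a,\alpha)=B_k\big((1,a),T(\alpha)\alpha\big)\quad\text{for all small }a.
\end{equation}
In particular, $c(\cdot,\alpha)$ is a polynomial of degree at most $k$.

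\halfskip

Step 3. The function $c$ does not depend on $\alpha$.

For $z\neq0$ let $C(z)$ be the $k$--th Taylor coefficient at $t=0$ of the holomorphic function $t\mapsto f_{p_0}(tz)$. Since $f$ is regular at $p_0$, the function $C$ is real-analytic on $\CC^n\setminus\{0\}$. It satisfies $C(tz)=t^kC(z)$ for $t\in\CC\setminus\{0\}$. Near $(1,0)$ we have
$$
C(z)=z_1^kc(z'/z_1,\bar z'/\bar z_1),
$$
which is a polynomial of degree at most $k$ in $z$ with antiholomorphic coefficients. Hence $\partial^\mu C/\partial z^\mu=0$ for $|\mu|=k+1$, first near $(1,0)$ and then on all of $\CC^n\setminus\{0\}$.

It follows that for $|\mu|=k$ the function $\partial^\mu C/\partial z^\mu$ is antiholomorphic. It is also invariant under $z\mapsto tz$, so it is a function on the projective space, and therefore a constant. Euler's identity $C=\sum_{|\mu|=k}(z^\mu/\mu!)\,\partial^\mu C/\partial z^\mu$ shows that $C$ is a holomorphic polynomial. Thus $c$ is independent of $\alpha$.

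\halfskip

Step 4. The contradiction.

By Step 3 and \eqref{EqLead}, we have $B_k(z,T(\alpha)\alpha)=B_k(z,0)$ for all $z$ and all small $\alpha$. Let $E\not\equiv0$ be the homogeneous part of least degree $t\geq1$, with respect to $\beta$, of $B_k(z,\beta)-B_k(z,0)$. Taking $\alpha=\eps u$ with $u\in\CC^{n-1}$, we get
$$
T(\eps u)^t\eps^tE(z,u)=O(\eps^{t+1}),\quad\eps\searrow0.
$$
Since $T$ is bounded away from $0$, this gives $E\equiv0$, which is false. Theorem \ref{ThmC} is proved. \qed

\halfskip

We turn to Corollary \ref{Cor}. If $\Omega=\{\sum|h_j|^2<1\}$, take $P(z,w):=1-\sum h_j(z)\overline{h_j(\bar w)}$. By the Cauchy--Schwarz inequality, (b) holds for every pair of points.

Let $\Omega=\{P(z,\bar z)<0\}$ be a real ellipsoid, with $\deg P=2$. If $\omega$ is a disc $\{|\zeta-\zeta_0|<R\}$, then for points $z,z^\ast\in L$ with parameters $\zeta,\zeta^\ast$ the value $P(z,\overline{z^\ast})$ is a positive multiple of $(\zeta-\zeta_0)\overline{(\zeta^\ast-\zeta_0)}-R^2$. So (b) holds.

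Otherwise $\partial\omega$ is an ellipse which is not a circle. Then $\bar\zeta$ continues from $\partial\omega$ to a two-valued algebraic function $s(\zeta)$. It is branched at the foci, and both its branches tend to $\infty$ as $\zeta\to\infty$. If $(s/(s-1))^t$ were single-valued in $\omega$, the quotient of the two branches of $s/(s-1)$ would be a constant root of unity. Letting $\zeta\to\infty$ we see that this constant is $1$, so the two branches of $s$ would coincide. Hence (a) holds. \qed

\section{Proof of Theorem \ref{ThmA}}\label{SecA}
Call a curve in $\CC$ \textit{algebraic of order at most $d$} if the functions $\zeta^i\bar\zeta^j$, $0\leq i,j\leq d$, are linearly dependent on it. This notion does not depend on the affine coordinate $\zeta$.

\halfskip

Step 1. If $(p_0,p_1)$ is resonant, then $\partial\omega$ is algebraic.

Put $u:=(\zeta/(\zeta-1))^t$ and let $\varphi$ map the unit disc conformally onto $\omega$. Both $u\circ\varphi$ and $\overline{u\circ\varphi}$ extend meromorphically from the unit circle to the closed disc. By reflection, they are restrictions of rational functions, so they are algebraically dependent. Clearing denominators, we get a non-zero polynomial in $(\zeta,\bar\zeta)$ which vanishes on $\partial\omega$.

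\halfskip

Step 2. If for some $d$ all the curves $\ell\cap M$, where $\ell\cap\Omega\neq\varnothing$, are algebraic of order at most $d$, then $P(z,\bar z)=0$ on $M$ for some polynomial $P\not\equiv0$.

We may assume that the $z_1$--axis $L$ meets $\Omega$. Fix $e\in L\cap M$ and consider $X$ near $(e,\bar e)$, where $\partial\rho/\partial z_1\neq0$ and $\partial\rho/\partial w_1\neq0$. For a line $\ell'$ close to $L$, the set $X\cap(\CC^n\times\ell')$ is a graph $w_1=\sigma(z,\ell')$, and $\sigma$ is holomorphic in both arguments.

Let $\ell$ be another line close to $L$. Restrict the functions $z_1^i\sigma(z,\ell')^j$, $0\leq i,j\leq d$, to $\ell$ and take their Wronskian with respect to $z_1$. It is holomorphic in $(z_1,\ell,\ell')$. By assumption it vanishes whenever $\ell'=\bar\ell$, so it vanishes identically. Thus $\sigma(\cdot,\ell')$ is algebraic on every line close to $L$. Apply Theorem \ref{ThmAlg} in linear coordinates whose axes are all nearly parallel to $L$. It shows that $\sigma(\cdot,\ell')$ is algebraic near $e$.

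Now write $X$ as a graph $z_1=\psi(z',w)$. We have just seen that $\psi$ is algebraic on $\CC^{n-1}\times\ell'$ for every $\ell'$ close to $L$. Apply Theorem \ref{ThmAlg} again, with coordinates of the same kind in the variable $w$. It follows that $\psi$ is algebraic. So some polynomial $P(z,\bar z)\not\equiv0$ vanishes on $M$ near $e$, and hence on the whole connected real-analytic manifold $M$.

\halfskip

Step 3. The exceptional set.

Let $\kappa(\theta)$ be the polar parametrization of $\partial\omega$. Let $\Delta_d(p_0,p_1)$ be the Gram determinant in $L^2(d\theta)$ of the functions $\kappa^i\bar\kappa^j$, $0\leq i,j\leq d$. It is a real-analytic function on the connected manifold of pairs of distinct points of $\Omega$, and it vanishes exactly when $\partial\omega$ is algebraic of order at most $d$.

If no $\Delta_d$ vanishes identically, put $\Sigma:=\bigcup_d\{\Delta_d=0\}$. By Step 1, condition (a) holds outside $\Sigma$. If some $\Delta_d$ vanishes identically, take $P$ from Step 2 and put $\Sigma:=\{P(p_0,\bar p_0)P(p_0,\bar p_1)=0\}$. This is a proper real-analytic subset, and (b) holds outside it. In both cases Theorem \ref{ThmC} finishes the proof. \qed

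\section{Proof of Theorem \ref{ThmB}}
The topology on the space of domains is obtained by writing nearby boundaries as radial graphs. So the space is locally an open subset of $\mathcal C^r(S^{2n-1})$, and it is a Baire space. Let $\mathcal G$ be the set of domains described in the theorem.

\halfskip

Step 1. $\mathcal G$ is dense.

Approximating a strongly convex defining function by real polynomials $R$, we see that the domains with a defining function of the form
$$
\rho=R+\eps\sum_{j=1}^ne^{x_j},\qquad x_j:=\re z_j,\quad\eps>0,
$$
are dense. Their boundaries are real-analytic. By Theorem \ref{ThmC}(a) and Step 1 of \S\;\ref{SecA}, it suffices to check that for such a domain no curve $\ell\cap M$ with $\ell\cap\Omega\neq\varnothing$ is algebraic.

Suppose that one of them is. Then $R$ and $x_1,\dots,x_n$ belong to the field $\mathcal K$ of rational functions on an irreducible complex algebraic curve, and $R+\eps\sum e^{x_j}=0$ on this curve. At least one $x_j$ is non-constant. Collect the terms whose exponents differ by constants. These constants are real, so no cancellation occurs. We get a non-trivial relation
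$$
R'+\sum_kc_ke^{y_k}=0,\qquad R'\in\mathcal K,\quad c_k>0,
$$
in which the functions $y_k\in\mathcal K$ and their pairwise differences are non-constant.

However, $1$ and the functions $e^{y_k}$ are linearly independent over $\mathcal K$. Indeed, take a shortest relation, divide it by one of its terms and differentiate. Minimality forces the quotient of any two of its terms to be constant. Then $e^y\in\mathcal K$ for a non-constant $y\in\mathcal K$, which is impossible at a pole of $y$.

\halfskip

Step 2. $\mathcal G$ is a $G_\delta$.

Let $\chi$ run through the rational translates and dilates of one test function on $\CC^n$ with integral $1$. For such a $\chi$, for $i\in\{1,\dots,n\}$ and for an integer $k\geq1$, let $\mathcal B(\chi,i,k)$ be the set of domains $\Omega$ for which there are $V=\{p_0,\dots,p_n\}$ and $f\in\CO_s(V)$ such that:

\bu $V\cup\operatorname{supp}\chi$ has distance at least $1/k$ from $\CC^n\setminus\Omega$,

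\bu $|\det(p_1-p_0,\dots,p_n-p_0)|\geq1/k$,

\bu $\|f\|_\infty\leq1$ and $\big|\int_\Omega f_{p_0}\,\partial\chi/\partial\bar z_i\big|\geq1/k$.

By Remark \ref{Rem}(\ref{RemExt}), the complement of $\mathcal G$ is the union of these countably many sets. We show that each of them is closed.

Let $\Omega_\nu\in\mathcal B(\chi,i,k)$, with data $V_\nu$ and $f_\nu$, and let $\Omega_\nu\to\Omega$. The radial diffeomorphisms $\Psi_\nu:M\to\partial\Omega_\nu$ tend to the identity in $\mathcal C^1$. Passing to a subsequence, we may assume that $V_\nu\to V$ and that $f_\nu\circ\Psi_\nu\to f$ in the weak$^\ast$ topology of $L^\infty(M)$. The first two conditions and the bound $\|f\|_\infty\leq1$ pass to the limit. Moreover,
$$
\int_{\partial\Omega_\nu}f_\nu K_\nu\,dS\longrightarrow\int_MfK\,dS
$$
whenever $K_\nu\circ\Psi_\nu\to K$ uniformly.

The moments in Remark \ref{Rem}(\ref{RemMom}) are integrals of this type, because their kernels depend continuously on the point $p$ and on the boundary in the $\mathcal C^1$ topology. Hence $f\in\CO_s(V)$. By the Cauchy formula on the slices and Fubini's theorem, $\int_\Omega f_{p_0}\,\partial\chi/\partial\bar z_i$ is also an integral of this type, since $\operatorname{supp}\chi$ stays away from the boundary. So the last inequality passes to the limit as well, and $\Omega\in\mathcal B(\chi,i,k)$. \qed

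\end{document}
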